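\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{clm}{Claim}
\newtheorem*{fact}{Fact}
\newtheorem*{notn}{Notation}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\textnormal{T}}
\newcommand{\Tom}{\T^{\textnormal{o-min}}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\Dil}{\mathrm{Dil}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\guess}{\mathsf{guess}}

\title{\normalsize\textbf{THE $\Pi^1_1$-COMPLETENESS OF THE THEORY OF O-MINIMALITY}}
\author{Claude}
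\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.6in}

\begin{abstract}
Let $\LL$ be a recursive language containing that of ordered fields, and let $\Tom$ be the common theory of the o-minimal $\LL$-expansions of real closed fields. Rennet proved that one new predicate or function symbol prevents $\Tom$ from having a recursive axiomatization. We find the exact complexity of $\Tom$ for every such $\LL$. It is $\Pi^1_1$-complete as soon as $\LL$ has a new function symbol of positive arity or a new predicate of arity at least two. For a single unary function symbol, this is already true of the existential sentences of $\Tom$ with one variable. In these languages, therefore, o-minimality has no arithmetical, hyperarithmetical or even $\Sigma^1_1$ axiomatization. In the remaining languages $\Tom$ is $\Pi^0_1$-complete if there is a new unary predicate, and decidable otherwise.
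\end{abstract}

\section{Introduction}

The common theory of a class of finite structures can be decidable, as Ax showed for finite fields \cite{Ax}. It can also be $\Pi^0_1$-complete, as Trakhtenbrot showed for finite binary relations \cite{Tr}. For a recursive class it can be no worse, since one can search for a finite counterexample to a given sentence.

\textit{O-minimality} is a finiteness condition of another kind: each definable subset of the line must be a union of finitely many points and intervals (see \cite{VdD}). Let $\LL$ be a recursive language containing $\LL_{RCF}=\{+,-,\times,<,0,1\}$, and call its other symbols \textit{new}. Throughout, an $\LL$-structure is an expansion of a real closed field. We write $\Tom$ for the set of sentences that hold in every o-minimal $\LL$-structure. Its models are called \textit{pseudo-o-minimal}; up to elementary equivalence, they are the ultraproducts of o-minimal structures.

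The schemas of \textit{local o-minimality} (LOM) and \textit{definable completeness} (DC) belong to $\Tom$, and Fornasiero \cite{Fo} and Schoutens \cite{Sch} recovered much of o-minimal geometry from them. Answering a question of Schoutens, Rennet \cite{Re} proved that neither these schemas nor any other recursive subset of $\Tom$ can axiomatize it, provided $\LL$ has a new symbol other than a constant. Sinclair \cite{Si} extended Rennet's argument to other classes of topological structures, including $C$-minimal and $P$-minimal ones. For ordered structures without a field, Meir \cite{Me} showed that pseudo-o-minimality is not determined by the definable sets in one variable.

The arguments of Rennet and Sinclair use the finiteness of a single discrete set, and conclude that the theory is not recursively enumerable. This leaves room for an axiomatization that is $\Pi^0_1$, as for finite structures, or at least computable from true arithmetic. We show that one unary function symbol rules out all such axiomatizations. Call $\LL$ \textit{rich} if it has a new function symbol of positive arity or a new predicate of arity at least two. Completeness and hardness refer to many-one reductions.

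\begin{thm}\label{main}
Let $\LL\supseteq\LL_{RCF}$ be a recursive language.
\begin{enumerate}[(a)]
\item If every new symbol is a constant, then $\Tom$ is decidable.
\item If $\LL$ has a new unary predicate but is not rich, then $\Tom$ is $\Pi^0_1$-complete.
\item If $\LL$ is rich, then $\Tom$ is $\Pi^1_1$-complete. If $\LL$ has a new function symbol of positive arity, then even the set of sentences in $\Tom$ of the form $\exists x\,\psi(x)$, with $x$ a single variable and $\psi$ quantifier-free, is $\Pi^1_1$-complete.
\end{enumerate}
\end{thm}

The substance of the theorem is the lower bound in (c). Part (a) is Tarski's theorem, and (b) is a sharpening of Rennet's theorem in the manner of Trakhtenbrot. From (c) we obtain Rennet's conclusion with ``recursive'' replaced by ``$\Sigma^1_1$''.

\begin{thm}\label{nonax}
Let $\LL$ be rich, and let $\Lambda\subseteq\Tom$ be $\Sigma^1_1$ (for instance, arithmetical or hyperarithmetical). Then some model of \textnormal{LOM+DC+RCF+}$\Lambda$ is not pseudo-o-minimal. If $\LL$ has a new function symbol of positive arity, the model can be chosen to have no pseudo-o-minimal substructure.
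\end{thm}

Taking $\Lambda=\Tom$ shows that richness cannot be dropped, and that $\Sigma^1_1$ cannot be replaced by $\Pi^1_1$.

There is an infinitary axiomatization. For a formula $\varphi(x,\bar y)$ and $m\in\NN$, let $\beta_{\varphi,m}$ say that for all $\bar y$, the set defined by $\varphi(x,\bar y)$ is a union of at most $m$ points and intervals. Consider the rule which, for any fixed $\varphi$, infers $\theta$ from the premises $\beta_{\varphi,m}\to\theta$, $m\in\NN$. To count nested uses of the rule, let $\Gamma(X)$ be the deductive closure of
$$\mathrm{RCF}\cup X\cup\{\theta \mid \text{for some $\varphi$ and all $m$, }(\beta_{\varphi,m}\to\theta)\in X\},$$
and put $\T_\alpha=\Gamma(\bigcup_{\gamma<\alpha}\T_\gamma)$. That the rule is complete is a standard omitting types argument. Theorem \ref{main} tells us exactly how deeply it must be nested. Here $\CK$ is the least non-recursive ordinal.

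\begin{thm}\label{rule}
We have $\Tom=\bigcup_{\alpha<\CK}\T_\alpha$. If $\LL$ is rich, then $\T_\alpha\neq\Tom$ for every $\alpha<\CK$.
\end{thm}

To prove the lower bound, we associate a finite system of functional equations on $[0,1)$ to each counter machine that is allowed to guess natural numbers. The system has an o-minimal solution exactly when the machine can run forever. The counters are stored in the frequency of an oscillation, and o-minimality forces each of the infinitely many guesses to be finite. In the other direction, a run gives a formal sum of cosines, which is definable in an o-minimal structure of Cluckers, Lipshitz and Robinson \cite{CLR} extending that of \cite{LR}. The use of such structures to solve functional equations by divergent series is due to Hrushovski and Peterzil \cite{HP}. Coding decision problems in the coefficients of formal solutions appears in Denef and Lipshitz \cite{DL}, and storing counters as exponents of primes goes back to Minsky \cite{Mi}.

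Section 2 collects the lemmas we need on definable functions and on machines. Section 3 proves Theorem \ref{main}, and Section 4 deduces the other two theorems.

\section{Preliminaries}

We use the Monotonicity Theorem \cite[Chapter 3]{VdD} and uniform finiteness \cite{KPS}. The latter says that a structure is o-minimal if and only if for each $\varphi$ it satisfies some $\beta_{\varphi,m}$. For basic facts on $\Pi^1_1$ sets, see \cite{Sa}. We begin with the upper bound.

\begin{lem}\label{upper}
$\Tom$ is the least set $X$ of sentences with $\Gamma(X)\subseteq X$. In particular, it is $\Pi^1_1$.
\end{lem}

\begin{proof}
Uniform finiteness gives $\Gamma(\Tom)\subseteq\Tom$. Suppose that $\Gamma(X)\subseteq X$ and $\theta_0\notin X$. List the formulas $\varphi(x,\bar y)$ as $\varphi_0,\varphi_1,\ldots$. Given $\theta_j\notin X$, there is $m_j$ such that $\theta_{j+1}:=(\beta_{\varphi_j,m_j}\to\theta_j)$ is not in $X$. Since $X$ contains the consequences of RCF, each $\neg\theta_j$ is consistent with RCF. By compactness, $\mathrm{RCF}\cup\{\neg\theta_0\}\cup\{\beta_{\varphi_j,m_j}\mid j\in\NN\}$ has a model. This model is o-minimal, so $\theta_0\notin\Tom$.

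Thus $\theta\in\Tom$ if and only if $\forall X\,(\Gamma(X)\subseteq X\to\theta\in X)$, and the condition in parentheses is arithmetical.
\end{proof}

Now let $\R$ be an o-minimal expansion of a real closed field $R$, and let $I=[0,1)\subseteq R$. For an integer $p\geq1$, define $\pi_p:I\to I$ by $\pi_p(x)=px-j$, where $j\in\{0,\ldots,p-1\}$ and $j\leq px<j+1$. For $g:I\to R$, put
$$(\Dil_p\,g)(x)=g(\pi_p(x)),\qquad (\Av_p\,g)(x)=\frac1p\sum_{j=0}^{p-1}g\Big(\frac{x+j}{p}\Big).$$
These are the composition and transfer operators of $\pi_p$, familiar from ergodic theory. The second averages $g$ over the fibre $\pi_p^{-1}(x)$. Since $\pi_p\circ\pi_{p'}=\pi_{pp'}$, we have
$$\Dil_p\Dil_{p'}=\Dil_{pp'},\qquad \Av_p\Av_{p'}=\Av_{pp'},\qquad \Av_p\Dil_p=1.$$
If $p$ and $p'$ are coprime, then $\pi_{p'}$ maps $\pi_p^{-1}(x)$ bijectively onto $\pi_p^{-1}(\pi_{p'}(x))$, and so $\Av_p\Dil_{p'}=\Dil_{p'}\Av_p$.

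Let $V$ be the $R$-vector space of bounded functions $I\to R$ definable with parameters, modulo the constant functions. Both operators preserve boundedness and definability and fix the constants, so they act on $V$. The next lemma contains everything we need from the o-minimality of $\R$.

\begin{lem}\label{rigid}
Let $p\geq2$ and $v\in V$.
\begin{enumerate}[(i)]
\item If $v\in\Dil_p^{\,k}V$ for all $k\in\NN$, then $v=0$.
\item If $\Av_p\,v=v$, then $v=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ represent $v$.

(i) For each $k$, the function $g$ is constant on the fibres of $\pi_{p^k}$, and each fibre meets each of the intervals $[j/p^k,(j+1)/p^k)$, $0\leq j<p^k$. Hence every value of $g$ is taken in every open subinterval of $I$ with rational endpoints. If $g$ were not constant, the definable set $\{x\in I\mid g(x)=g(0)\}$ and its complement would both meet $(\frac1{l+1},\frac1l)$ for every integer $l\geq1$. This contradicts o-minimality.

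(ii) Let $\delta=\sup g-\inf g\in R$. By the Monotonicity Theorem, $I$ is a disjoint union of $m\in\NN$ points and intervals, on each of which $g$ is weakly monotone. For any $z_0<\cdots<z_l$ in $I$,
\begin{equation}\label{var}
\sum_{j<l}|g(z_{j+1})-g(z_j)|\leq 2m\delta .
\end{equation}
Indeed, the consecutive pairs lying in any one piece contribute at most $\delta$ in total, and fewer than $m$ pairs lie in two different pieces.

Choose $N=p^k\geq4m$. Then $\Av_N\,g-g$ is constant. For $x<y$ in $I$, apply \eqref{var} to the sequence $\frac xN<\frac yN<\frac{x+1}N<\cdots<\frac{y+N-1}N$. We get
$$|g(y)-g(x)|=|(\Av_N\,g)(y)-(\Av_N\,g)(x)|\leq\frac{2m\delta}{N}\leq\frac\delta2 .$$
Hence $\delta\leq\delta/2$, and $g$ is constant.
\end{proof}

\begin{notn}
Fix $d\geq1$. Let $p_1,\ldots,p_d$ be the first $d$ primes, and let $e_1,\ldots,e_d$ be the unit vectors of $\NN^d$. Both on functions and on $V$, write
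$$D_i=\Dil_{p_i},\qquad A_i=\Av_{p_i},\qquad E_i=1-D_iA_i.$$
For $v\in V$ and $n\in\NN^d$, the $n$-th coefficient of $v$ is
$$v[n]=(E_1A_1^{n_1})\cdots(E_dA_d^{n_d})\,v\ \in V.$$
\end{notn}

Operators with different indices commute. From $A_iD_i=1$ we get $E_iD_i=A_iE_i=0$ and $E_i^2=E_i$. It follows that
\begin{equation}\label{shift}
\begin{gathered}
(A_iv)[n]=v[n+e_i],\\
(D_iv)[n]=\begin{cases}v[n-e_i]&\text{if }n_i>0,\\0&\text{if }n_i=0,\end{cases}
\qquad
(E_iv)[n]=\begin{cases}0&\text{if }n_i>0,\\v[n]&\text{if }n_i=0.\end{cases}
\end{gathered}
\end{equation}

\begin{lem}\label{coeff}
Let $v\in V$.
\begin{enumerate}[(i)]
\item If $v\neq0$, then some coefficient of $v$ is non-zero.
\item If $n\in\NN^d$ and $i$ are such that $v[n+ke_i]=v[n]$ for all $k\in\NN$, then $v[n]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $i$, and suppose that $u\in V$ satisfies $E_iA_i^ku=0$ for all $k$. Then $A_i^ku=D_iA_i^{k+1}u$, so by induction $u=D_i^kA_i^ku$ for all $k$. By Lemma \ref{rigid}(i), $u=0$. So for every $u\neq0$ there is $k$ with $E_iA_i^ku\neq0$. Starting from $v$, apply this for $i=1,\ldots,d$ in turn.

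(ii) Put $u=A_i^{n_i}\prod_{j\neq i}(E_jA_j^{n_j})\,v$. By \eqref{shift}, $u[ke_i]=v[n+ke_i]=v[n]$ for all $k$, and all other coefficients of $u$ vanish. Thus every coefficient of $A_iu-u$ vanishes, and $A_iu=u$ by (i). Lemma \ref{rigid}(ii) gives $u=0$, so $v[n]=u[0]=0$.
\end{proof}

We turn to machines.

\begin{defn}
A machine with $d$ counters consists of a finite set $Q$ of states, an initial state $s\in Q$, and a finite set of instructions $\tau=(q,o,q')$. Here $q,q'\in Q$ are the source and target of $\tau$, and $o$ is one of the labels below, with $1\leq i\leq d$. A configuration is an element of $Q\times\NN^d$. The instruction $\tau$ takes $(q,n)$ to $(q',n')$ under the following condition:
$$\begin{array}{ll}
o=\inc_i: & n'=n+e_i;\\
o=\dec_i: & n_i>0\text{ and }n'=n-e_i;\\
o=\zero_i: & n_i=0\text{ and }n'=n;\\
o=\guess_i: & n_i=0\text{ and }n'=n+ke_i\text{ for some }k\in\NN.
\end{array}$$
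A run is a sequence of configurations starting at $(s,0)$, each taken to the next by some instruction. The machine is reversible if $s$ is not a target, and for each configuration $c'$ there is at most one pair $(\tau,c)$ such that $\tau$ takes $c$ to $c'$.
\end{defn}

The following lemma combines two known ideas: the analysis of termination for programs with random assignment (see \cite{AP}), and Bennett's device of recording the history of a computation \cite{Be}.

\begin{lem}\label{machines}
For every $\Pi^1_1$ set $Y\subseteq\NN$, one can compute from $e\in\NN$ a reversible machine which has an infinite run if and only if $e\notin Y$.
\end{lem}

\begin{proof}
By Kleene's normal form there are uniformly recursive trees $U_e\subseteq\NN^{<\NN}$ such that $e\notin Y$ if and only if $U_e$ has an infinite branch. Deterministic programs built from $\inc$, $\dec$ and $\zero$ compute all recursive functions \cite{Mi}. So we can compute a machine which stores the code of a sequence, initially empty, and repeats the following round. It empties a counter, guesses a number in it, and appends that number to the sequence. It then decides whether the sequence lies in $U_e$, and stops if it does not. Each round is finite, so there is an infinite run if and only if $e\notin Y$. By adding a new initial state, joined to the old one by $\zero_1$, we may assume that $s$ is not a target.

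To make the machine reversible, list its instructions as $\tau_0,\ldots,\tau_{m-1}$ and add two counters $a$ and $h$. For each state $q\neq s$, add states $b_{q,0},\ldots,b_{q,m}$ and instructions
$$(b_{q,r},\inc_h,b_{q,r-1})\quad(1\leq r\leq m),\qquad (b_{q,0},\dec_a,b_{q,m}),\qquad (b_{q,0},\zero_a,q).$$
Using new states $x_j,y_j,z_j$, replace $\tau_j=(q,o,q')$ by
$$(q,o,x_j),\quad(x_j,\zero_a,y_j),\quad(y_j,\dec_h,z_j),\quad(z_j,\inc_a,y_j),\quad(y_j,\zero_h,b_{q',j}).$$
From $x_j$ with $a=0$ and $h=H$, the new machine has exactly one way to proceed. It moves $H$ into $a$, and then reaches $q'$ in finitely many steps with $a=0$, $h=mH+j$, and the old counters unchanged. So it has an infinite run if and only if the old machine does.

No single instruction takes two different configurations to the same one. Moreover, each state is now the target either of at most one instruction, or of exactly two, labelled $\inc_i$ and $\zero_i$ for the same counter $i$. In the second case the value of that counter on arrival determines which was used. Since $s$ is still not a target, the new machine is reversible.
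\end{proof}

Finally, we describe the structure in which our equations will be solved. Let $K$ be the $\varepsilon$-adic completion of the field $\bigcup_l\RR((\varepsilon^{1/l}))$ of Puiseux series. It is real closed, and $\varepsilon$ is a positive infinitesimal. A real entire function $u$ extends to the finite elements of $K$ by
$$u(a+\eta)=\sum_{l\geq0}\frac{u^{(l)}(a)}{l!}\,\eta^l\qquad(a\in\RR,\ \eta\text{ infinitesimal}),$$
and its values are finite. So for \textit{any} sequence $(u_k)$ of real entire functions, the series $\sum_k\varepsilon^ku_k(x)$ converges at each $x\in[-1,1]\subseteq K$.

\begin{fact}[Cluckers, Lipshitz and Robinson]
Let $\K$ be the expansion of the ordered field $K$ by all the functions $\sum_k\varepsilon^ku_k$, with the $u_k$ real entire, taken to be zero outside $[-1,1]$. Then $\K$ is o-minimal.
\end{fact}

Indeed, these functions lie in the ring $\mathcal R_1$ of \cite[Definition 2.1]{CLR}, so $\K$ is a reduct of the structure proved o-minimal in \cite[Section 3]{CLR}.

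\section{Proof of Theorem 1}

We start with (c), for the language $\LL_{RCF}\cup\{f\}$ with $f$ a unary function symbol. Fix a reversible machine $M$ with $d$ counters.

We associate to $M$ a system whose unknowns are a scalar $t$, a function $g_q:I\to R$ for each state $q$, and a function $w_\tau:I\to R$ for each guessing instruction $\tau$. For $\tau=(q,o,q')$, put
$$C_\tau=\begin{cases}
A_ig_{q'}&\text{if }o=\inc_i,\\
D_ig_{q'}&\text{if }o=\dec_i,\\
E_ig_{q'}&\text{if }o=\zero_i,\\
E_iw_\tau&\text{if }o=\guess_i.
\end{cases}$$
The system consists of the following conditions, where equations between functions are to hold at every point of $I$:
\begin{enumerate}[(I)]
\item $t\neq0$, $g_s(0)\neq g_s(1/2)$, and all the unknown functions take values in $[-1,1]$;
\item $A_ig_s=0$ for $1\leq i\leq d$;
\item $w_\tau-A_iw_\tau=g_{q'}$ for each instruction $\tau=(q,\guess_i,q')$;
\item $t\,g_q=\sum_\tau C_\tau$ for each state $q$, the sum being over the instructions with source $q$.
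\end{enumerate}

To express this using $f$ alone, list the unknown functions as $u_0,\ldots,u_l$, let $P=p_1\cdots p_d$, and read
\begin{equation}\label{pack}
t=f(-1),\qquad u_r(x)=f(Pr+Px)\quad(x\in I).
\end{equation}
The intervals $[Pr,Pr+P)$ are disjoint and omit $-1$, so any $t$ and any definable $u_0,\ldots,u_l$ arise from a definable $f$. We have $u_r(1/2)=f(Pr+P/2)$, where $P/2$ is an integer, and
$$p_i\,(A_iu_r)(x)=\sum_{j<p_i}f\big(Pr+(P/p_i)(x+j)\big),$$
which is a term in $x$. Applying $D_i$ amounts to substituting $p_ix-j$ for $x$ in the case $j\leq p_ix<j+1$. After multiplying the equations by $P$ and distinguishing finitely many cases, (I)--(IV) therefore become a sentence
$$\sigma_M=\forall x\,\psi_M(x),$$
where $\psi_M$ is quantifier-free and computable from $M$.

\begin{clm}\label{sound}
If $\sigma_M$ has an o-minimal model, then $M$ has an infinite run.
\end{clm}

\begin{proof}
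In such a model the functions $g_q$ and $w_\tau$ are bounded and definable, and we use the same letters for their classes in $V$. Call a configuration $(q,n)$ \textit{live} if $g_q[n]\neq0$. By (II), $E_ig_s=g_s$ for all $i$, so $g_s[0]=g_s$. This is non-zero in $V$ by (I). Thus $(s,0)$ is live, and it suffices to show that every live configuration is taken to a live one by some instruction.

Let $(q,n)$ be live. Since $t\neq0$, (IV) gives an instruction $\tau=(q,o,q')$ with $C_\tau[n]\neq0$. We now use \eqref{shift}. If $o=\inc_i$, then $(q',n+e_i)$ is live. If $o=\dec_i$, then $n_i>0$ and $(q',n-e_i)$ is live. If $o=\zero_i$, then $n_i=0$ and $(q',n)$ is live.

If $o=\guess_i$, then $n_i=0$ and $w_\tau[n]\neq0$. By Lemma \ref{coeff}(ii), the sequence $(w_\tau[n+ke_i])_{k\in\NN}$ is not constant. So by (III) there is $k\in\NN$ with
$$g_{q'}[n+ke_i]=w_\tau[n+ke_i]-w_\tau[n+(k+1)e_i]\neq0,$$
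and $\tau$ takes $(q,n)$ to the live configuration $(q',n+ke_i)$.
\end{proof}

\begin{clm}\label{complete}
If $M$ has an infinite run, then $(K,f)\models\sigma_M$ for some $f$ definable in $\K$.
\end{clm}

\begin{proof}
For $n\in\NN^d$, let $c_n(x)=\cos(2\pi p_1^{n_1}\cdots p_d^{n_d}x)$. For integers $N,p\geq1$ and $j$, we have $\cos(2\pi N(px-j))=\cos(2\pi Npx)$ and
$$\frac1p\sum_{j=0}^{p-1}\cos\frac{2\pi N(x+j)}{p}=\begin{cases}\cos(2\pi Nx/p)&\text{if }p\mid N,\\0&\text{otherwise.}\end{cases}$$
These identities hold between the Taylor series at each real point, so they hold for all finite $x\in K$. Hence, on $I\subseteq K$, we have $D_ic_n=c_{n+e_i}$ and
\begin{equation}\label{cos}
A_ic_n=\begin{cases}c_{n-e_i}&\text{if }n_i>0,\\0&\text{if }n_i=0,\end{cases}
\qquad
E_ic_n=\begin{cases}0&\text{if }n_i>0,\\c_n&\text{if }n_i=0.\end{cases}
\end{equation}
Put $c_{n,i}=\sum_{j=0}^{n_i}c_{n-je_i}$. By \eqref{cos},
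\begin{equation}\label{tele}
c_{n,i}-A_ic_{n,i}=c_n,\qquad E_ic_{n,i}=c_{n-n_ie_i}.
\end{equation}

Let $(q_k,n^{(k)})_{k\in\NN}$ be an infinite run. Set $t=\varepsilon$, and for each state $q$ and each instruction $\tau=(q,\guess_i,q')$ set
$$g_q=\sum_{k\,:\,q_k=q}\varepsilon^{k+1}c_{n^{(k)}},\qquad w_\tau=\sum_{k\,:\,q_k=q'}\varepsilon^{k+1}c_{n^{(k)},i}.$$
These functions are definable in $\K$. At each point, $A_i$, $D_i$ and $E_i$ are finite linear combinations of evaluations, so they may be applied to the sums term by term.

All the values of $g_q$ and $w_\tau$ are infinitesimal. Since $s$ is not a target, $q_k=s$ only for $k=0$, and so $g_s(x)=\varepsilon\cos2\pi x$. This gives (I) and (II). Condition (III) follows from \eqref{tele}.

For (IV), let $\tau$ have source $q$. For each of the four possible labels, the formulas above give
$$C_\tau=\sum\big\{\varepsilon^{k+1}c_n\ \big|\ k\in\NN,\ n\in\NN^d,\ \tau\text{ takes }(q,n)\text{ to }(q_k,n^{(k)})\big\}.$$
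By reversibility, no pair $(\tau,c)$ leads to $(q_0,n^{(0)})$. For $k\geq1$ exactly one pair $(\tau,c)$ leads to $(q_k,n^{(k)})$, and it has $c=(q_{k-1},n^{(k-1)})$. Summing over the instructions with source $q$, we obtain
$$\sum_\tau C_\tau=\sum_{k\geq1\,:\,q_{k-1}=q}\varepsilon^{k+1}c_{n^{(k-1)}}=\varepsilon\,g_q,$$
which is (IV). Now define $f$ by \eqref{pack}, and let it be zero elsewhere.
\end{proof}

By the two claims and the Fact, the sentence $\exists x\,\neg\psi_M(x)$ belongs to $\Tom$ if and only if $M$ has no infinite run. Together with Lemmas \ref{upper} and \ref{machines}, this proves (c) for $\LL_{RCF}\cup\{f\}$.

Let $\LL$ now be any rich language. If it has a new function symbol $F$ of positive arity, replace $f(x)$ by $F(x,\ldots,x)$ throughout $\sigma_M$; this introduces no quantifiers. Otherwise it has a new predicate $G$ of arity at least two, and we use the sentence saying that $G(x,y,\ldots,y)$ defines the graph of a function satisfying $\sigma_M$. Claim \ref{sound} applies as before. For Claim \ref{complete}, interpret $F(x_1,\ldots,x_r)$ as $f(x_1)$, or $G(x_1,\ldots,x_r)$ as $x_2=f(x_1)$, and interpret all other new symbols as zero or as the empty relation. This proves (c).

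\medskip

Suppose next that $\LL$ is not rich. By quantifier elimination for RCF, an $\LL$-structure is o-minimal exactly when each new predicate is a finite union of points and intervals. Given a sentence $\theta$ and $m\in\NN$, we can compute an $\LL_{RCF}$-sentence $\theta^{(m)}$ saying that $\theta$ holds for all values of its new constants and all interpretations of its new predicates as unions of at most $m$ points and intervals. Then $\theta\in\Tom$ if and only if $\mathrm{RCF}\vdash\theta^{(m)}$ for all $m$. As RCF is decidable, $\Tom$ is $\Pi^0_1$. If there are no new predicates, $\theta^{(m)}$ does not depend on $m$, and (a) follows.

For the lower bound in (b), let $N$ be a new unary predicate. Given a polynomial $H$ over $\ZZ$, let $\chi_H$ say that distinct elements of $N$ differ by at least $1$, that $x-1\in N$ whenever $0\neq x\in N$, and that $H$ has a zero with coordinates in $N$. If $H$ has a zero in natural numbers, then $\chi_H$ holds in the real field with $N$ a long enough finite initial segment of $\NN$. Conversely, in an o-minimal model of $\chi_H$ the set $N$ is discrete, hence finite. Repeatedly subtracting $1$ from an element of $N$ must therefore lead to $0$, so $N\subseteq\NN$. Thus $\neg\chi_H\in\Tom$ if and only if $H$ has no zero in natural numbers. This condition is $\Pi^0_1$-complete by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}. \hfill$\square$

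\medskip

\noindent\textbf{Note:} The lower bound in (c) holds for the common theory of any class of o-minimal structures that contains the structures built in Claim \ref{complete}. These are non-archimedean, and the proof does not determine the complexity of the common theory of the o-minimal expansions of the real field itself. By \cite{HP}, that theory can be strictly larger than $\Tom$.

\section{Proofs of Theorems 2 and 3}

\begin{proof}[Proof of Theorem \ref{nonax}]
Let $X$ be the set of consequences of LOM+DC+RCF+$\Lambda$, so that $X\subseteq\Tom$. Since $\Sigma^1_1$ relations are closed under number quantifiers, $X$ is $\Sigma^1_1$. A $\Pi^1_1$-complete set is not $\Sigma^1_1$, so by Theorem \ref{main}(c) there is $\theta\in\Tom\setminus X$. Any model of $X\cup\{\neg\theta\}$ fails to be pseudo-o-minimal. If $\LL$ has a new function symbol of positive arity, the second assertion of Theorem \ref{main}(c) lets us take $\theta$ existential. Then $\theta$ also fails in every substructure of the model.
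\end{proof}

\begin{proof}[Proof of Theorem \ref{rule}]
The operator $\Gamma$ is monotone and arithmetical, and its least fixed point is $\Tom$ by Lemma \ref{upper}. By Spector's theorem \cite{Sp}, the least fixed point of such an operator is the union of its stages below $\CK$. If $\alpha<\CK$, index the stages $(\T_\gamma)_{\gamma\leq\alpha}$ along a recursive well-ordering. The resulting set is the unique solution of an arithmetical condition, so $\T_\alpha$ is $\Delta^1_1$. For rich $\LL$, it therefore differs from $\Tom$ by Theorem \ref{main}(c).
\end{proof}

\end{document}
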